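\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\reach}{\unrhd_R}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\outcome}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{The Asymptotics of Interval Parking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 05A15, 05A16, 52B11, 60C05}
\keywords{Interval parking function, reachability, Bruhat order, binary search tree, associahedron, pattern avoidance}

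\begin{abstract}
An interval parking function has two outcomes, and a pair of permutations that arises in this way is called \emph{reachable}. We count reachable pairs exactly. We then prove that two independent uniform elements of $\Sym_n$ form a reachable pair with probability $(\log n)^{-n}\exp\big((1+o(1))\,n/\log^2n\big)$. We also show that $n$ random intervals can be reordered into an interval parking function with probability tending to $\rho^2=0.6349\ldots$, where $\rho=1-e^{-2\rho}$. This gives an asymptotic formula for the volume of Loday's associahedron. Finally, we answer the question of Colaric, DeMuse, Martin and Yin about pattern avoidance: their two sufficient conditions for reachability are best possible, and no pattern-avoidance condition characterizes it.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ cars arrive in turn at a street with spots $1,\dots,n$, and that car $i$ takes the first vacant spot numbered at least $a(i)$. If no car is turned away, then $a$ is a \defterm{parking function}~\cite{KW}, and its \defterm{outcome} $\outcome(a)$ is the permutation sending each car to its spot. If moreover each car $i$ ends up inside a prescribed interval $[a(i),b(i)]$, then $(a,b)$ is an \defterm{interval parking function}, or IPF. There are $n!\,(n+1)^{n-1}$ of these~\cite{CDMY,Spiro}.

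Colaric, DeMuse, Martin and Yin~\cite{CDMY} attached a second outcome to an IPF. Write $b^*=(n+1-b(n),\dots,n+1-b(1))$. They call $(x,y)\in\Sym_n\times\Sym_n$ \defterm{reachable}, and write $x\reach y$, if $x=\outcome(a)$ and $y=\outcome(b^*)^*$ for some IPF $(a,b)$. They proved that reachable pairs are comparable in Bruhat order, and that the transitive closure of reachability is the bubble-sorting order, a product of chains with $2,3,\dots,n$ elements. Their paper leaves open how large the relation itself is, and whether pattern avoidance can describe it.

Let $p_n$ be the probability that two independent uniform permutations form a reachable pair. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
p_n=(\log n)^{-n}\exp\Big((1+o(1))\frac{n}{\log^2n}\Big).
\end{equation}
The study of such probabilities for orders on $\Sym_n$ was initiated by Hammett and Pittel~\cite{HP}. Boretsky, Cornejo, Hodges, Horn, Lesnevich and McAllister~\cite{BCH} showed that the probability is $e^{-o(n)}$ for Bruhat order and $n^{-(1/2+o(1))n}$ for weak order. For the bubble-sorting order it is $\prod_{k=2}^n\frac{k+1}{2k}=(n+1)/2^n$. Reachability therefore lives on a scale of its own. Small cases conceal this: for $n\leq4$ there are exactly as many reachable pairs as intervals in weak order.

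The proof has three steps. In \S\ref{sec:count} we show that the number of $x$ with $x\reach y$ is a product over the nodes of the binary search tree of $y$, which yields a generating function for reachable pairs. Its coefficients form sequence A145081 in~\cite{OEIS}. That entry links to~\cite{CDMY}, so the agreement may have been noticed, but we know of no earlier proof and no earlier asymptotic estimate. The sum over $y$ is dominated by very unlikely trees, with a branch of length about $n/\log n$. We count such trees in \S\ref{sec:lower}. In \S\ref{sec:upper} we bound the contribution of all trees by constructing a supersolution of the nonlinear recurrence. This plan, a long branch for the lower bound and an inductive majorant for the upper bound, resembles the treatment of the right tail of Quicksort by Janson~\cite{Janson} and by Fill and Hung~\cite{FH}.

Permuting the cars of an IPF may destroy it. In \S\ref{sec:volume} we show that a random list of $n$ intervals, although exponentially unlikely to be an IPF, can be reordered into one with probability tending to $0.6349\ldots$ (Theorem~\ref{thm:volume}). By a formula of Postnikov~\cite{Postnikov}, this determines the volume of Loday's associahedron~\cite{Loday} up to a factor $1+o(1)$. Section~\ref{sec:avoid} settles the question about pattern avoidance (Theorems~\ref{thm:sharp} and~\ref{thm:nopattern}).

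We do not obtain an asymptotic equivalent for $p_n$, since~\eqref{eq:main} leaves a factor $\exp(o(n/\log^2n))$ undetermined. Nor do we improve any estimate for the Bruhat or weak orders themselves.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$, which is empty if $j<i$, and $[n]=[1,n]$. Permutations are functions, so $y[i,j]=\{y(i),\dots,y(j)\}$. Bruhat order is denoted $\geq_B$; see~\cite{BB}. Logarithms are natural. For a random variable $X$ and an event $A$, we write $\E[X;A]$ for $\E[X\mathbf 1_A]$.

Everything we prove about reachability starts from the following result.

\begin{theorem}[{\cite[Theorems 4.1 and 5.2]{CDMY}}]\label{thm:RC}
For $x,y\in\Sym_n$, we have $x\reach y$ if and only if
\begin{equation}\label{RC}
[y(i),x(i)]\subseteq y[i,n]\qquad\text{for all } i\in[n].\tag{RC}
\end{equation}
In this case $x\geq_By$.
\end{theorem}

The \defterm{binary search tree} of $y\in\Sym_n$ has root $y(1)$. Its left and right subtrees are the binary search trees of the subwords formed by the letters smaller and larger than $y(1)$. If $y$ is uniform, then the size of the left subtree is uniform in $[0,n-1]$, and given this size the two subwords are independent and uniformly ordered.

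Put $t=y^{-1}$, and define the \defterm{level} of a node $s\in[n]$ by
\begin{equation}\label{eq:level}
\lev_y(s)=\#\{v\in[s]:\ t(v)=\min t[v,s]\}.
\end{equation}
The nodes counted here are $s$ and those of its ancestors that are smaller than $s$. Thus the root has level $1$, a left child has the level of its parent, and a right child has level one greater. Let $h(y)$ be the largest level, with $h=0$ for the empty permutation.

\begin{lemma}\label{lem:tail}
Let $y$ be uniform in $\Sym_m$, where $m\geq1$, and let $g\geq1$ be an integer. Then
\[\Prob(h(y)>g)\leq m\Big(\frac{e\log m}{g}\Big)^g.\]
\end{lemma}

\begin{proof}
Fix $s$. For $v=s-1,\dots,1$, the conditions in~\eqref{eq:level} say that the successive terms of a uniformly ordered sequence are record minima. These events are independent, with probabilities $1/2,\dots,1/s$ (see~\cite{Devroye}), and the probabilities add up to at most $\log m$. Hence at least $g$ of them occur with probability at most $(\log m)^g/g!$. Now sum over $s$ and use $g!\geq(g/e)^g$.
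\end{proof}

\section{Counting reachable pairs via binary search trees}\label{sec:count}

\begin{theorem}\label{thm:product}
For every $y\in\Sym_n$,
\[\#\{x\in\Sym_n:\ x\reach y\}=\prod_{s=1}^n\lev_y(s).\]
\end{theorem}

\begin{proof}
For $v\in[n]$, let $\beta(v)$ be the largest $s\in[v,n]$ with $t(v)=\min t[v,s]$. Condition~\eqref{RC} at the index $i$ says that $t(w)\geq i=t(y(i))$ for all $w\in[y(i),x(i)]$. Therefore
\begin{equation}\label{eq:beta}
x\reach y\quad\iff\quad x(i)\leq\beta(y(i))\ \text{ for all } i.
\end{equation}
It remains to count rook placements on a Ferrers board, which we do in the usual way~\cite{GJW}. Choose $x^{-1}(n),x^{-1}(n-1),\dots,x^{-1}(1)$ in this order. The candidates for $x^{-1}(s)$ are the indices $i$ with $\beta(y(i))\geq s$. There are $n-s$ of them with $y(i)>s$, and by~\eqref{eq:level} there are $\lev_y(s)$ with $y(i)\leq s$. The $n-s$ indices already chosen are all candidates, so exactly $\lev_y(s)$ choices remain.
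\end{proof}

For $d\geq1$ and $y$ uniform in $\Sym_n$, set
\[f(n,d)=\E\prod_{s=1}^n\big(\lev_y(s)+d-1\big),\qquad f(0,d)=1.\]
By Theorem~\ref{thm:product}, the number of reachable pairs is $r_n=n!\,f(n,1)$, and $p_n=f(n,1)/n!$. Splitting the tree at its root gives
\begin{equation}\label{eq:rec}
f(n,d)=\frac dn\sum_{j=0}^{n-1}f(j,d)\,f(n-1-j,d+1).
\end{equation}

\begin{corollary}\label{cor:gf}
As formal power series,
\[\sum_{n\geq0}r_n\frac{z^n}{n!}=\exp\int\exp\Big(2\int\exp\Big(3\int\cdots\Big)\Big),\]
where each $\int$ denotes the antiderivative with zero constant term.
\end{corollary}

\begin{proof}
Let $F_d=\sum_nf(n,d)z^n$. Then~\eqref{eq:rec} reads $F_d'=dF_dF_{d+1}$. Since $F_d(0)=1$, this is equivalent to $F_d=\exp\big(d\int F_{d+1}\big)$.
\end{proof}

\begin{example}
For $y=123,132,213,231,312,321$, the products in Theorem~\ref{thm:product} are $6,4,2,2,2,1$, so $r_3=17$. The values $r_1,\dots,r_6$ are $1,3,17,151,1901,31851$.
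\end{example}

We can now state the main theorem. In the next two sections $n$ is large and $L=\log n$.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[p_n=L^{-n}\exp\big((1+o(1))\,n/L^2\big).\]
\end{theorem}

By Stirling's formula, it is equivalent to prove that
\begin{equation}\label{eq:goal}
f(n,1)=\Big(\frac{n}{eL}\Big)^n\exp\big((1+o(1))\,n/L^2\big).
\end{equation}

\section{The lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
We have $f(n,1)\geq(n/eL)^n\exp\big((1-o(1))\,n/L^2\big)$.
\end{prop}

\begin{proof}
Clearly $f(j,d)\geq d^j$, so~\eqref{eq:rec} gives $f(k,d)\geq\frac1k\sum_{m=1}^kd^mf(k-m,d+1)$ for $k\geq1$. Apply this inequality $H=\lfloor n/L\rfloor$ times. Writing $S_d=m_1+\cdots+m_d$, we obtain
\[f(n,1)\ \geq\sum_{\substack{m_1,\dots,m_H\geq1\\ S_H=n}}\ \prod_{d=1}^H\frac{d^{m_d}}{n-S_{d-1}}.\]
Now regard $m_1,\dots,m_{H-1}$ as independent geometric random variables, with
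\[\Prob(m_d=m)=\frac{H-d}{d}\Big(\frac dH\Big)^m\qquad(m\geq1).\]
Since $\prod_{d<H}(H-d)/d=1$, and $1/(n-s)\geq e^{s/n}/n$ for $0\leq s<n$, it follows that
\begin{equation}\label{eq:lower}
f(n,1)\geq H^nn^{-H}\,\E\big[e^{T/n};\ S_{H-1}<n\big],\qquad\text{where }T=\sum_{d=1}^HS_{d-1}=\sum_{d<H}(H-d)m_d.
\end{equation}

The variable $m_d$ has mean $H/(H-d)$ and variance at most $H^2/(H-d)^2$. Hence $S_{H-1}$ has variance at most $2H^2$, and its mean is at most
\[H(1+\log H)\leq n-H(\log L-1).\]
By Chebyshev's inequality, $S_{H-1}<n$ with probability $1-o(1)$. Likewise $T$ has mean $H(H-1)$ and variance at most $H^3$, so $T\geq H^2-3H^{3/2}$ with probability at least $3/4$. The expectation in~\eqref{eq:lower} is therefore at least $\exp((1-o(1))\,n/L^2)$. Finally, $H^nn^{-H}=(1+o(1))(n/eL)^n$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We sort the trees by their largest level:
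\[f(n,1)=\sum_{H=1}^nf_H,\qquad f_H=\E\Big[\prod_s\lev_y(s);\ h(y)=H\Big].\]
Write $H=\tau n/L$. All estimates in this section are uniform in $H$ and in the other parameters. We first dispose of the values of $\tau$ far from $1$.

\begin{lemma}\label{lem:crude}
If $\tau<1/2$ or $\tau>2$, then $f_H\leq(n/eL)^ne^{-n/10}$.
\end{lemma}

\begin{proof}
We have $f_H\leq H^n\,\Prob(h\geq H)$. If $\tau\leq e^{-2}$, then the bound $f_H\leq H^n$ suffices. Otherwise $\log\big((H-1)/(eL)\big)=(1-o(1))L$, so Lemma~\ref{lem:tail} gives $\Prob(h\geq H)\leq e^{-0.99HL}$. Thus
\[f_H\leq(n/L)^n\exp\big(n(\log\tau-0.99\tau)\big),\]
and $\log\tau-0.99\tau\leq-1.1$ in the stated range.
\end{proof}

From now on, fix $H$ with $1/2\leq\tau\leq2$. For $d\in[H]$ we always write
\[g=H-d,\qquad\gamma=g/H.\]
For $0\leq m\leq n$ and $y$ uniform in $\Sym_m$, let $W_d=\prod_{s=1}^m\big((\lev_y(s)+d-1)/H\big)$, and define
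\[U(m,d)=\E[W_d;\ h(y)\leq g+1],\qquad V(m,d)=\E[W_d;\ h(y)=g+1].\]
These are the normalized weights of a subtree rooted at level $d$ that does not pass level $H$, and of one that also attains level $H$. We have $V\leq U\leq1$ and $f_H=H^nV(n,1)$. Also $V(m,d)=0$ if $m\leq g$.

If $d<H$, then level $H$ must be attained in the left or the right subtree of the root. Hence, for $m\geq1$,
\begin{equation}\label{eq:V}
V(m,d)\leq\frac{d}{Hm}\sum_{j=0}^{m-1}\Big(U(j,d)\,V(m-1-j,d+1)+U(j,d+1)\,V(m-1-j,d)\Big).
\end{equation}
This inequality is linear in $V$, so we begin by estimating its coefficients. Put
\[g_0=\lceil H/L^3\rceil,\qquad J=\sqrt n.\]
If $g\geq g_0$, then $\gamma\geq L^{-3}$ and $g\geq n/(2L^4)$.

\begin{lemma}\label{lem:U}
Suppose that $g\geq g_0$. Then:
\begin{enumerate}
\item $U(j,d)\leq(1-\gamma+J/H)^j$ for $0\leq j\leq J$;
\item $U(j,d)\leq e^{-\gamma j/2}+n^{-g/3}$ for $0\leq j\leq n$.
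\end{enumerate}
\end{lemma}

\begin{proof}
For (1), all levels in a tree with $j$ nodes are at most $j$. For (2), if $h\leq\lceil g/2\rceil$, then each factor of $W_d$ is at most $1-\gamma/2$. By Lemma~\ref{lem:tail}, the opposite event has probability at most $n(2eL/g)^{g/2}\leq n^{-g/3}$. Since $W_d\leq1$ whenever $h\leq g+1$, the bound follows.
\end{proof}

We look for a bound on $V(m,d)$ of the form $C_g\,e^{-g\chi(m/H)}$. It turns out that such a bound is preserved by~\eqref{eq:V} when $\chi$ varies slowly and satisfies $e^{\chi(\lambda)}\leq\lambda(1-\chi'(\lambda))$. We also need this inequality to be nearly an equality when $\lambda$ is of order $L$. With $K=\sqrt L$ and $c=1+2/K$, define for real $\lambda\geq0$
\[q(\lambda)=\max(\lambda,K)-c,\qquad\sigma(\lambda)=\frac1{1+e^{(K-\lambda)/8}},\qquad\chi=\log(q\sigma),\qquad\theta=\frac{1-\sigma}8+\frac1q.\]

\begin{lemma}\label{lem:chi}
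For large $n$:
\begin{enumerate}
\item $\theta$ is $1$-Lipschitz, $\theta\leq1/4$, and $0\leq\chi'(\lambda)\leq\theta(\lambda)$ for $\lambda\neq K$;
\item $|\chi(\lambda)|\leq K$ for $0\leq\lambda\leq2L$;
\item $e^{\chi(\lambda)}\leq\lambda\,(1-\theta(\lambda))$ for $\lambda\geq L^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $(\log\sigma)'=(1-\sigma)/8$ and $q\geq8$. Part (2) follows from $\frac12e^{-K/8}\leq q\sigma\leq2L$. For (3) there are three cases.

\textit{Case 1}: $\lambda\geq K$. Here $q=\lambda-c$, so $\lambda/q=1+c/q\leq c$ and $\lambda/8\leq q$. Therefore
\[\lambda(1-\theta)=\lambda-\frac\lambda q-\frac\lambda8(1-\sigma)\geq q-q(1-\sigma)=q\sigma.\]

\textit{Case 2}: $2K/3\leq\lambda<K$. Here $\sigma\leq1/2$, so $q\sigma\leq K/2\leq\frac34\lambda\leq\lambda(1-\theta)$.

\textit{Case 3}: $L^{-3}\leq\lambda<2K/3$. Here $q\sigma\leq Ke^{-K/24}\leq\frac34L^{-3}\leq\lambda(1-\theta)$.
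\end{proof}

Let $\eta=n^{-1/4}$, and define
\[C_{g_0}=e^{g_0K},\qquad C_g=(1+\eta)\,\frac{H-g}{gH}\,C_{g-1}\quad(g_0<g<H).\]

\begin{prop}\label{prop:super}
For large $n$, all $g\in[g_0,H-1]$ and all $m\in[0,n]$,
\[V(m,H-g)\leq C_g\,e^{-g\chi(m/H)}.\]
\end{prop}

\begin{proof}
We induct on $g$, and for fixed $g$ on $m$. Put $d=H-g$ and $\lambda=m/H$, so that $\lambda\leq2L$. For $g=g_0$ the claim follows from $V\leq1$ and Lemma~\ref{lem:chi}(2). For $m\leq g$ the left side is zero. So assume that $g>g_0$ and $m>g$; in particular $\lambda\geq L^{-3}$.

For $0\leq j<m$, let $\Delta_j=\chi(\lambda)-\chi(\lambda-(j+1)/H)$. Put $\tilde\theta=\theta(\lambda)+(J+1)/H$. By parts (1) and (2) of Lemma~\ref{lem:chi},
\begin{equation}\label{eq:Delta}
0\leq\Delta_j\leq\min\Big(\frac{j+1}{4H},\,2K\Big)\ \text{ for all }j,\qquad\Delta_j\leq\tilde\theta\,\frac{j+1}H\ \text{ for }j\leq J.
\end{equation}
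Substituting the induction hypothesis into~\eqref{eq:V} gives
\begin{equation}\label{eq:AB}
\frac{V(m,d)}{C_g\,e^{-g\chi(\lambda)}}\leq\frac{\gamma\,e^{\chi(\lambda)}}{(1+\eta)\lambda}\,A+\frac Bm,
\end{equation}
where
\[A=\sum_{j<m}U(j,d)\,e^{g\Delta_j},\qquad B=\sum_{j<m}U(j,d+1)\,e^{g\Delta_j}.\]

First consider $A$. By Lemma~\ref{lem:U}(1) and~\eqref{eq:Delta}, the terms with $j\leq J$ contribute at most
\[\sum_{j\geq0}\Big(1-\gamma+\frac JH\Big)^je^{\gamma\tilde\theta(j+1)}=\frac1{e^{-\gamma\tilde\theta}-1+\gamma-J/H}\leq\frac1{\gamma\,(1-\tilde\theta-J/g)}.\]
The series converges because the last denominator is positive. By Lemma~\ref{lem:U}(2) and~\eqref{eq:Delta}, each term with $j>J$ is at most
\[e^{-\gamma(j-1)/4}+n^{-g/3}e^{2gK}\leq n^{-2}.\]
Both $J/g$ and $\tilde\theta-\theta(\lambda)$ are $O(L^4/\sqrt n)$. Consequently
\[\gamma A\leq\frac{1+n^{-1/3}}{1-\theta(\lambda)}.\]

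Next consider $B$. Since $g-1\geq g_0$, Lemma~\ref{lem:U}(2) applies to $U(j,d+1)$. Using $(g-1)/2\geq3g/8$ and~\eqref{eq:Delta}, we find that the term with index $j$ is at most $e^{\gamma/4-\gamma j/8}+n^{-2}$. Hence $B=O(1/\gamma)=O(L^3)$, and $B/m=O(L^7/n)$.

By Lemma~\ref{lem:chi}(3), the right side of~\eqref{eq:AB} is now at most
\[\frac{1+n^{-1/3}}{1+n^{-1/4}}+O\Big(\frac{L^7}n\Big),\]
which is less than $1$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:fH}
Uniformly for $1/2\leq\tau\leq2$,
\[f_H\leq\Big(\frac n{eL}\Big)^n\exp\Big((1+o(1))\frac n{L^2}-\frac{n(\tau-1)^2}{10}\Big).\]
\end{corollary}

\begin{proof}
We have $\prod_{g=g_0+1}^{H-1}(H-g)/g=\binom{H-1}{g_0}^{-1}\leq1$. Therefore
\[C_{H-1}\leq e^{g_0K+\eta H}H^{g_0}\cdot H^{-(H-1)}=e^{O(n/L^3)}H^{-(H-1)}.\]
Since $n/H\geq L/2$, we have $He^{\chi(n/H)}=\sigma(n/H)(n-cH)$ with $1-n^{-1/20}\leq\sigma(n/H)\leq1$. Apply Proposition~\ref{prop:super} with $m=n$ and $g=H-1$. As $c\to1$, we get
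\[f_H=H^nV(n,1)\leq H^nn^{-H}\exp\big(H^2/n+o(n/L^2)\big)
=\Big(\frac nL\Big)^n\exp\Big(n(\log\tau-\tau)+(\tau^2+o(1))\frac n{L^2}\Big).\]
For $1/2\leq\tau\leq2$ we have $\log\tau-\tau\leq-1-(\tau-1)^2/8$ and $\tau^2\leq1+3|\tau-1|$. To finish, observe that $3|\tau-1|/L^2\leq(\tau-1)^2/40+90/L^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing Lemma~\ref{lem:crude} and Corollary~\ref{cor:fH} over $H\in[n]$ gives the upper bound in~\eqref{eq:goal}. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

The same estimates describe a typical reachable pair. For comparison, $\sum_i|x(i)-y(i)|$ is about $n^2/3$ when $x$ and $y$ are independent and uniform.

\begin{corollary}\label{cor:typical}
Fix $\varepsilon>0$, and choose $(x,y)$ uniformly among the reachable pairs in $\Sym_n\times\Sym_n$. With probability tending to $1$,
\[\Big|h(y)-\frac n{\log n}\Big|\leq\frac{\varepsilon n}{\log^2n}\qquad\text{and}\qquad\sum_{i=1}^n|x(i)-y(i)|\leq(2+\varepsilon)\frac{n^2}{\log n}.\]
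\end{corollary}

\begin{proof}
By Theorem~\ref{thm:product}, the probability that $h(y)=H$ is $f_H/f(n,1)$. If $|\tau-1|>\varepsilon/L$, then Lemma~\ref{lem:crude}, Corollary~\ref{cor:fH} and Proposition~\ref{prop:lower} bound this by $\exp(-(\varepsilon^2/10-o(1))\,n/L^2)$. This proves the first assertion.

By~\eqref{eq:beta}, for each $s$ there are at most $\lev_y(s)-1$ indices $i$ with $y(i)<s\leq x(i)$. Summing over $s$ gives $\sum_i\max(x(i)-y(i),0)\leq n\,h(y)$. The left side is half of $\sum_i|x(i)-y(i)|$, so the second assertion follows from the first.
\end{proof}

\section{Reordering the cars, and the volume of the associahedron}\label{sec:volume}

Call a list of nonempty intervals $I_i=[a(i),b(i)]\subseteq[n]$, $i\in[n]$, \defterm{parkable} if some rearrangement of it is an IPF. Let $\kappa_n$ be the number of parkable lists; for instance $\kappa_2=7$. The next lemma is the classical earliest-deadline argument; compare~\cite{Glover}.

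\begin{lemma}\label{lem:hall}
A list is parkable if and only if every interval $I\subseteq[n]$ contains at most $|I|$ of the $I_i$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, send in the cars in weakly increasing order of $b(i)$, and suppose that car $i$ is the first to fail. Let $I=[s,b(i)]$ be the longest run of occupied spots ending at $b(i)$; it contains $I_i$. Spot $s-1$ is vacant or nonexistent, so every car $j$ parked in $I$ has $a(j)\geq s$. It also has $b(j)\leq b(i)$. Thus $I$ contains $|I|+1$ members of the list.
\end{proof}

Let $\Delta_S$ be the convex hull of the standard basis vectors of $\mathbb R^{n+1}$ indexed by $S$. The $n$-dimensional \defterm{associahedron} of Loday~\cite{Loday} is the Minkowski sum $\mathcal A_n=\sum_{1\leq i\leq j\leq n+1}\Delta_{[i,j]}$; see~\cite[\S8]{Postnikov}. We measure volume after projecting onto the first $n$ coordinates. Postnikov~\cite[\S9]{Postnikov} proved that, for any family $\mathcal F$ of nonempty subsets of $[n+1]$, the number $n!\Vol\big(\sum_{S\in\mathcal F}\Delta_S\big)$ counts the sequences in $\mathcal F^n$ in which any $k\geq1$ terms cover at least $k+1$ points. This gives an interval analogue of the relation between parking functions and the Pitman--Stanley polytope~\cite{PS}.

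\begin{prop}\label{prop:postnikov}
We have $\kappa_n=n!\Vol(\mathcal A_n)$.
\end{prop}

\begin{proof}
No singleton occurs in a sequence counted by Postnikov's formula, so we may write its terms as $[a(i),b(i)+1]$. If the list $(I_i)$ is parkable, then any $k$ of its members cover at least $k$ spots, and the enlarged intervals cover at least one point more. Conversely, if $I=[s,t]$ contains $k>|I|$ members of the list, then the corresponding enlarged intervals lie in $[s,t+1]$ and cover at most $k$ points. Now apply Lemma~\ref{lem:hall}.
\end{proof}

\begin{theorem}\label{thm:volume}
Let $\rho=0.7968\ldots$ be the positive solution of $\rho=1-e^{-2\rho}$. Then
\[\lim_{n\to\infty}\kappa_n\Big/\binom{n+1}2^n=\rho^2,\qquad\text{and hence}\qquad\Vol(\mathcal A_n)\sim\frac{e\rho^2}{\sqrt{2\pi n}}\Big(\frac{en}2\Big)^n.\]
\end{theorem}

\begin{proof}
Choose $I_1,\dots,I_n$ independently and uniformly. For an interval $I$ with $m$ spots, the number $Z_I$ of indices $i$ with $I_i\subseteq I$ is binomial with parameters $n$ and $\pi_m=m(m+1)/(n(n+1))$. Call $I$ \emph{overfull} if $Z_I>m$. We want the probability that no interval is overfull. Fix an integer $M$, write $u=n-m$, and let $n$ be large.

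\textit{Case 1}: $m\leq n/4$. Then $I$ is overfull with probability at most $\binom n{m+1}\pi_m^{m+1}\leq(em/n)^{m+1}$. The total over all such $I$ is at most
\[n\sum_{m\geq1}(em/n)^2(e/4)^{m-1}=O(1/n).\]

\textit{Case 2}: $m>n/4$ and $u>M$. The binomial variable $n-Z_I$ has mean $u(n+m+1)/(n+1)\geq6u/5$, and $I$ is overfull when this variable is less than $u$. By Chernoff's bound, this has probability at most $e^{-u/60}$. The total over all such $I$ is at most $\sum_{u>M}(u+1)e^{-u/60}$, which tends to $0$ as $M\to\infty$.

\textit{Case 3}: $u\leq M$. Let $X_k=\#\{i:a(i)\leq k\}$ and $Y_l=\#\{i:b(i)>n-l\}$. With probability $1-O(M^2/n)$, no index is counted by both $X_M$ and $Y_M$. In that event $[k+1,n-l]$, where $k+l\leq M$, is overfull exactly when $X_k+Y_l<k+l$. Hence none of these intervals is overfull exactly when
\begin{equation}\label{eq:walks}
X_k\geq k\quad\text{and}\quad Y_k\geq k\qquad\text{for all }k\in[M].
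\end{equation}
A given index contributes to each increment $X_k-X_{k-1}$ or $Y_k-Y_{k-1}$ with probability $(2+o(1))/n$, and to two of them with probability $O(M^2/n^2)$. The $2M$ increments therefore converge jointly to independent Poisson variables of mean $2$. So the probability of~\eqref{eq:walks} tends to $\rho_M^2$, where $\rho_M$ is the probability that such variables satisfy $\xi_1+\cdots+\xi_k\geq k$ for all $k\in[M]$.

Explore a Galton--Watson tree with Poisson$(2)$ offspring one vertex at a time. After $k$ steps, $1+\xi_1+\cdots+\xi_k-k$ vertices are waiting. Thus $\rho_M$ decreases to the survival probability, which is $\rho$. Letting $n\to\infty$ and then $M\to\infty$ proves the first assertion. The second follows from Proposition~\ref{prop:postnikov} and Stirling's formula.
\end{proof}

\section{The limits of pattern avoidance}\label{sec:avoid}

It was shown in~\cite[Theorems 8.1 and 8.5]{CDMY} that $x\geq_By$ implies $x\reach y$ if $y$ avoids $213$, or if $x$ avoids both $231$ and $321$. We first show that neither hypothesis can be replaced by any weaker condition on the same permutation.

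\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item A permutation $y$ satisfies $x\reach y$ for all $x\geq_By$ if and only if it avoids $213$.
\item A permutation $x$ satisfies $x\reach y$ for all $y\leq_Bx$ if and only if it avoids $231$ and $321$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only necessity remains to be proved. Suppose that $x$ and $y$ agree outside three positions $j<i<k$, at which $y$ has the pattern $213$ and $x$ has the pattern $231$ or $321$. Each step of $213\to231\to321$ exchanges an increasing pair of entries, so $x>_By$. On the other hand $y(i)<y(j)\leq x(i)$, so~\eqref{RC} fails at $i$. By rearranging three entries, we can complete to such a pair any $y$ containing $213$, and any $x$ containing $231$ or $321$.
\end{proof}

One might still hope for a condition involving both permutations at once. Say that $(x,y)$ \defterm{contains} $(u,v)\in\Sym_k\times\Sym_k$ if there are $k$ positions at which $x$ has the pattern $u$ and $y$ has the pattern $v$. Ordinary containment in $x$ or in $y$ can be expressed in these terms.

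\begin{theorem}\label{thm:nopattern}
For every $k$ there are pairs $x\geq_By$ and $x'\geq_By'$, each containing every element of $\Sym_k\times\Sym_k$, such that $(x,y)$ is reachable and $(x',y')$ is not. Consequently, even among Bruhat-comparable pairs, reachability is characterized neither by the avoidance of any set of patterns, nor by any Boolean combination of finitely many containment conditions.
\end{theorem}

\begin{proof}
Choose $(u,v)\in\Sym_m\times\Sym_m$ containing every element of $\Sym_k\times\Sym_k$, for example the direct sum of all of them. Set
\[x=(m+1,\dots,2m,\ u(1),\dots,u(m)),\qquad y=(1,\dots,m,\ m+v(1),\dots,m+v(m)).\]
For $i\leq m$ we have $y[i,2m]=[y(i),2m]$, and for $i>m$ the interval $[y(i),x(i)]$ is empty. By Theorem~\ref{thm:RC}, $x\reach y$ and $x\geq_By$.

Obtain $x'$ from $x$ by appending $2m+3,\,2m+2,\,2m+1$, and $y'$ from $y$ by appending $2m+2,\,2m+1,\,2m+3$. Then $x'\geq_By'$, but~\eqref{RC} fails at the index $2m+2$.

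Both pairs contain every pattern of length at most $k$, so no condition on such patterns distinguishes them. Moreover, since $k$ is arbitrary, a set of patterns avoided by all reachable pairs must be empty, and the empty set fails to exclude $(x',y')$.
\end{proof}

\end{document}
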